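\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\ths}{\theta^*}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Local existence and uniqueness\\ for $Q$-polynomial distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $Q$-polynomial distance-regular graph is equivalent to local data of absolutely bounded radius. A metric ball of radius $13$ with $Q$-polynomial intersection numbers, valency at least three and a positive semidefinite cosine matrix always extends to a finite $Q$-polynomial distance-regular graph. Such a graph is determined by its intersection numbers and any one ball of radius $6$. We give applications to the defining equations and the covers of these graphs.
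\end{abstract}

\section{Introduction}

Let $\Gamma$ be a $Q$-polynomial distance-regular graph with diameter $D\ge3$ and dual eigenvalues $\ths_0,\ldots,\ths_D$ (the terms are defined in Section 2). Write $B_r(x)$ for the set of vertices within distance $r$ of a vertex $x$, viewed as a metric space. In \cite{split} Terwilliger constructed the displacement and split decompositions of the standard module with respect to $x$. He asked how the split decomposition depends on $x$, and whether its dimensions and the intersection numbers determine the multiplicities of the irreducible modules for the subconstituent algebra $T(x)$. Behind these questions lies the classification problem of Bannai and Ito \cite{bannai,dkt}, who regard these graphs as finite analogues of the compact symmetric spaces of rank one. By a theorem of Cartan, a simply connected symmetric space can be built from, and is determined by, local data at a single point. We prove the finite counterpart of both statements.

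\medskip\noindent
Our main results are as follows. The ball $B_r(x)$ has three evident properties: it is distance-regular away from its boundary, its intersection numbers satisfy the $Q$-polynomial identities, and the matrix $(\ths_{\partial(y,z)})$ on it is positive semidefinite. We call any finite metric space with these properties a {\it $Q$-ball} of radius $r$ (Definition \ref{def:qball}). We show that
\begin{quote}\it
every $Q$-ball of radius at least $13$ and valency at least three is a ball in a finite $Q$-polynomial distance-regular graph
\end{quote}
(Theorem \ref{thm:exist}). The hypothesis mentions no diameter and no symmetry, and for radius $13$ it involves only the intersection numbers $c_i,a_i,b_i$ with $i\le25$. The finiteness of the graph, and the integrality of all its other parameters, are part of the conclusion. We then show that
\begin{quote}\it
every isometric embedding of a ball of radius $6$ of one $Q$-polynomial distance-regular graph into another, with affinely related dual eigenvalues, extends uniquely to an isometric embedding of the whole graph
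\end{quote}
(Theorem \ref{thm:extend}). In particular the intersection numbers and $B_6(x)$ determine $\Gamma$, and with it the split decomposition and all $T(x)$-module multiplicities. These results do not classify the graphs. They show that, for valency at least three, the classification in all diameters is equivalent to that of the $Q$-balls of radius $13$.

\medskip\noindent
We give two applications of the method. Martin and Steele \cite{ms} began the study of the ideal of polynomials that vanish on the spherical embedding of $\Gamma$. We show that this ideal is generated by explicit quadrics and cubics, unless the eigenvalue sequence of $\Gamma$, continued by one step, repeats a value (Theorem \ref{thm:ideal}). Lewis \cite{lewis} (see also \cite{bmo}) proved that the closed walks of $\Gamma$ are generated by those of length at most six unless $\Gamma$ is a {\it pseudoquotient}, which is a numerical condition. For $D\ge5$ and valency at least three, we show that if these walks do not generate, then $\Gamma$ is an actual quotient of an antipodal distance-regular graph (Theorem \ref{thm:cover}).

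\medskip\noindent
We comment on earlier work. Many individual families have local characterizations; see \cite{bcn,dkt,ihringer}. These assume a specific local structure at every vertex. Local-to-global rigidity for vertex-transitive graphs is studied in \cite{st}, but our graphs need not be vertex-transitive \cite{dk,qxgk}. Terwilliger \cite{ineq} showed that the $Q$-polynomial property of a graph already known to be distance-regular can be tested on pairs of vertices at distance at most three. Our proofs borrow three ideas. The first is a cubic polynomial attached to each edge, which comes from the tridiagonal relations \cite{sub3} and was used in \cite{lmmst} to bound design strength. The second is Caughman's inequality \cite{caughman}, on which the displacement decomposition rests and of which we need a local form. The third is the flat extension of moment matrices due to Curto and Fialkow \cite{cf}.

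\section{Preliminaries concerning distance-regular graphs}

We collect the standard facts that we need; see \cite{bannai,bcn,dkt}.

\medskip\noindent
Let $\Gamma$ be a connected graph with vertex set $X$, distance function $\partial$, diameter $D$ and adjacency matrix $A$. It is {\it distance-regular} if there are integers $c_i,a_i,b_i$ such that, whenever $\partial(u,y)=i$, the vertex $y$ has $c_i,a_i,b_i$ neighbors at distance $i-1,i,i+1$ from $u$ respectively. The valency is $k=b_0$. Assume $\Gamma$ is finite and distance-regular. For a function $g$ on $\{0,\ldots,D\}$ put
\[
(Mg)(i)=c_i\,g(i-1)+a_i\,g(i)+b_i\,g(i+1),
\]
where $c_0=b_D=0$. The operator $M$ has $D+1$ distinct eigenvalues $\theta_0=k,\theta_1,\ldots,\theta_D$, and these are the eigenvalues of $A$. Let $E_j$ be the orthogonal projection onto the $\theta_j$-eigenspace of $A$. The entry $(E_j)_{yz}$ depends only on $i=\partial(y,z)$, and as a function of $i$ it is a $\theta_j$-eigenvector of $M$. Put $\ths_i=|X|(E_1)_{yz}$. The graph is {\it $Q$-polynomial} for this ordering if, for each $j$, the $\theta_j$-eigenvector of $M$ is a polynomial of degree $j$ in $\ths_i$. In that case the {\it dual eigenvalues} $\ths_0,\ldots,\ths_D$ are distinct. Since a flag invariant under $M$ is spanned by eigenvectors, we have the following criterion.

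\begin{lemma}\label{lem:crit}
Let $t_0,\ldots,t_D$ be distinct real numbers. Then $\Gamma$ is $Q$-polynomial, with dual eigenvalues an affine image of the $t_i$, if and only if for $0\le j\le D$ the operator $M$ preserves the space of polynomials in $t_i$ of degree at most $j$.
\end{lemma}

\noindent
From now on every $Q$-polynomial distance-regular graph is finite, has diameter at least three, and comes with a chosen ordering.

\begin{lemma}\label{lem:td}
{\rm\cite[Lemma 5.4]{sub3}}
Let $\Gamma$ be $Q$-polynomial. Fix $x\in X$, and let $A^*$ be the diagonal matrix with $yy$ entry $\ths_{\partial(x,y)}$. There are real numbers $\beta,\gamma,\gamma^*,\varrho$ such that $\ths_{i-1}-\beta\ths_i+\ths_{i+1}=\gamma^*$ for $1\le i\le D-1$ and
\begin{multline}\label{eq:td}
A^3A^*-(\beta+1)A^2A^*A+(\beta+1)AA^*A^2-A^*A^3\\
=\gamma(A^2A^*-A^*A^2)+\varrho(AA^*-A^*A).
\end{multline}
\end{lemma}

\noindent
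We identify each vertex $y$ with column $y$ of $\sqrt{|X|}\,E_1$. Then $X$ is a spanning subset of the Euclidean space $U=E_1\R^X$, with
\begin{equation}\label{eq:emb}
\ip yz=\ths_{\partial(y,z)},\qquad \sum_{z\sim y}z=\theta_1y .
\end{equation}
For a Euclidean space $U$, let $\Pol$ be the algebra of real polynomial functions on $U$, and $\Pol_j$ the subspace of those with degree at most $j$.

\section{$Q$-balls and patches}

In this section we define the local objects and put them in a geometric form.

\begin{definition}\label{def:data}\rm
A set of {\it local data} consists of a positive integer $k$, real numbers $\beta,\gamma^*$, a real sequence $(\ths_i)_{i\in\Z}$, and real polynomials $L_1,L_2$ with $\deg L_j\le j$. We require that $\ths_0,\ths_1,\ths_2$ be distinct and that
\begin{equation}\label{eq:rec}
\ths_{i-1}-\beta\ths_i+\ths_{i+1}=\gamma^*\qquad(i\in\Z).
\end{equation}
We put $L_0=k$.
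\end{definition}

\begin{definition}\label{def:qball}\rm
Fix local data. Let $(B,\delta)$ be a finite metric space with integer distances, and let $x\in B$ satisfy $\delta(x,y)\le r$ for all $y\in B$. Call $y$ {\it interior} if $\delta(x,y)<r$, and call points at distance one {\it neighbors}. Then $B$ is a {\it $Q$-ball} with center $x$, radius $r$ and valency $k$ if (i)--(iii) hold.
\begin{enumerate}
\item[(i)] The largest distance $d$ in $B$ is at least $3$, and $\ths_0,\ldots,\ths_d$ are distinct.
\item[(ii)] If $u\in B$, $y$ is interior and $\delta(u,y)=i$, then the numbers $c_i,a_i,b_i$ of neighbors of $y$ at distance $i-1,i,i+1$ from $u$ depend only on $i$. They satisfy $c_i>0$ if $i>0$, and
\begin{equation}\label{eq:L}
c_i(\ths_{i-1})^j+a_i(\ths_i)^j+b_i(\ths_{i+1})^j=L_j(\ths_i)\qquad(j=0,1,2).
\end{equation}
\item[(iii)] The matrix $(\ths_{\delta(y,z)})_{y,z\in B}$ is positive semidefinite.
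\end{enumerate}
\end{definition}

\noindent
A $Q$-polynomial distance-regular graph has local data: extend its dual eigenvalues by (\ref{eq:rec}), and get $L_1,L_2$ from Lemma \ref{lem:crit}. Each of its balls of radius at least $3$ is a $Q$-ball for these data.

\medskip\noindent
By (\ref{eq:rec}), the number $\varrho^*=(\ths_{i-1})^2-\beta\ths_{i-1}\ths_i+(\ths_i)^2-\gamma^*(\ths_{i-1}+\ths_i)$ does not depend on $i$. Define
\begin{align*}
P(s,t)&=(s-t)\bigl(s^2-\beta st+t^2-\gamma^*(s+t)-\varrho^*\bigr)\\
&=s^3-(\beta+1)s^2t+(\beta+1)st^2-t^3-\gamma^*(s^2-t^2)-\varrho^*(s-t).
\end{align*}
Then $P(t,s)=-P(s,t)$ and
\begin{equation}\label{eq:roots}
P(s,\ths_i)=(s-\ths_{i-1})(s-\ths_i)(s-\ths_{i+1})\qquad(i\in\Z).
\end{equation}
For $g\in\R[s]$, divide $g(s)$ by $P(s,t)$, which is monic in $s$. If the remainder is $r_0(t)+r_1(t)s+r_2(t)s^2$, put $\cL g=r_0L_0+r_1L_1+r_2L_2$. This is a form of the Askey--Wilson operator.

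\begin{lemma}\label{lem:L}
In the setting of Definition \ref{def:data}, the following hold.
\begin{enumerate}
\item[\rm(i)] $\deg\cL g\le\deg g$. The coefficient $\lambda_j$ of $t^j$ in $\cL(s^j)$ satisfies $\lambda_{j+3}=\lambda_j+(\beta+1)(\lambda_{j+2}-\lambda_{j+1})$.
\item[\rm(ii)] Let $t,s_1,\ldots,s_k$ lie in a commutative $\R$-algebra, with $P(s_a,t)=0$ for all $a$ and $\sum_as_a^j=L_j(t)$ for $j=1,2$. Then $\sum_ag(s_a)=(\cL g)(t)$ for all $g$.
\item[\rm(iii)] If moreover $t,s_1,\ldots,s_k$ are real numbers, then $t$ determines the multiset $\{s_1,\ldots,s_k\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Division by $P$ does not raise the total degree. For the recurrence, use that $s^jP(s,t)$ has remainder zero. (ii) Substitute $s=s_a$ in the division and sum over $a$. (iii) The $s_a$ take at most three values, namely the roots of $P(\cdot,t)$. The power sums for $j=0,1,2$ give a Vandermonde system for their multiplicities.
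\end{proof}

\begin{definition}\label{def:patch}\rm
Fix local data and a Euclidean space $U$. Let $y\in U$ and let $N$ be a set of $k$ vectors. We say $u\in U$ {\it fits} $(y,N)$ if
\begin{equation}\label{eq:fit}
P(\ip uz,\ip uy)=0\quad(z\in N),\qquad \sum_{z\in N}\ip uz^j=L_j(\ip uy)\quad(j=1,2).
\end{equation}
Let $B$ be a finite spanning subset of $U$ whose vectors have squared norm $\ths_0$. Call $y,z\in B$ {\it neighbors} if $\ip yz=\ths_1$. Then $B$ is a {\it patch} with center $x\in B$ and radius $r\ge1$ if both of the following hold.
\begin{enumerate}
\item[(i)] Every point of $B$ is within $r$ steps of $x$.
\item[(ii)] Every point $y$ within $r-1$ steps of $x$ (an {\it interior} point) has a set $N(y)$ of exactly $k$ neighbors, and every $u\in B$ fits $(y,N(y))$.
\end{enumerate}
\end{definition}

\noindent
Note that (\ref{eq:fit}) is a system of equations of degree at most three in $u$.

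\begin{lemma}\label{lem:ballpatch}
A $Q$-ball, realized by vectors with Gram matrix $(\ths_{\delta(y,z)})$, is a patch with the same center and radius. A $Q$-polynomial distance-regular graph, embedded as in (\ref{eq:emb}), is a patch of radius $D+1$ about any vertex, with every point interior.
\end{lemma}
\begin{proof}
By Definition \ref{def:qball}(i), distinct points give distinct vectors and the two notions of neighbor agree. Since $c_i>0$, we can walk from $x$ to any $y$ in $\delta(x,y)$ steps, so the two notions of interior point agree. Equations (\ref{eq:fit}) follow from (\ref{eq:roots}) and (\ref{eq:L}). The second statement is a special case.
\end{proof}

\begin{lemma}\label{lem:nbr}
Let $B$ be a patch.
\begin{enumerate}
\item[\rm(i)] All inner products between points of $B$ are terms of the sequence $(\ths_i)_{i\in\Z}$.
\item[\rm(ii)] Let $N$ be a finite set of vectors with real weights $w_z$ $(z\in N)$. Let $u$ be a vector, and suppose that $u$ and all $z\in N$ have squared norm $\ths_0$. If
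\[
P(\ip uz,\ths_1)=0\quad(z\in N),\qquad\sum_{z\in N}w_z\ip uz^j=L_j(\ths_1)\quad(j=0,1,2),
\]
then $u\in N$ and $w_u=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $u,y\in B$, walk from $u$ to $x$ to $y$ along edges that have an interior end. The inner product with $u$ starts at $\ths_0$, and by (\ref{eq:roots}) and the antisymmetry of $P$ it remains a term of the sequence.

\noindent(ii) Each $\ip uz$ is one of $\ths_0,\ths_1,\ths_2$. So the three equations determine the total weight $n_0$ of those $z$ with $\ip uz=\ths_0$, in terms of the local data alone. Since the norms are equal, $\ip uz=\ths_0$ means $z=u$. Taking $N=N(x)$ with unit weights and $u\in N(x)$, we find $n_0=1$.
\end{proof}

\section{Polynomials on a patch}

In this section $B\subset U$ is a patch with center $x$ and radius $r$. The first lemma is familiar from the theory of polynomial spaces \cite{godsil}.

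\begin{lemma}\label{lem:zonal}
For $f\in\Pol_e$ there are real numbers $\alpha_u$ $(u\in B)$ such that $f(y)=\sum_{u\in B}\alpha_u(1+\ip uy)^e$ for all $y\in B$.
\end{lemma}
\begin{proof}
The matrix $\bigl((1+\ip uy)^e\bigr)_{u,y\in B}$ is the Gram matrix of the vectors $(1,y)^{\otimes e}$. The column space of a real Gram matrix is spanned by the coordinate functions of the vectors. Here these are the monomials of degree at most $e$.
\end{proof}

\begin{lemma}\label{lem:At}
There is a linear map $\tilde A:\Pol\to\Pol$ that preserves each $\Pol_e$ and satisfies $(\tilde Af)(y)=\sum_{z\in N(y)}f(z)$ for every interior point $y$.
\end{lemma}
\begin{proof}
For a monomial $f$ of degree $e$, take $\alpha_u$ from Lemma \ref{lem:zonal} and put $g(s)=(1+s)^e$. Define $\tilde Af=\sum_u\alpha_u(\cL g)(\ip u\cdot)$ and apply Lemma \ref{lem:L}.
\end{proof}

\noindent
The next lemma is our unique continuation principle. For a whole graph it says that an irreducible $T(x)$-module with dual endpoint $\tau$ has endpoint at most $2\tau$, which follows from \cite[Lemmas 3.1, 3.4]{split}.

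\begin{lemma}\label{lem:uc}
If $f\in\Pol_j$ vanishes at every point within $2j$ steps of $x$, then $f$ vanishes on $B$.
\end{lemma}
\begin{proof}
We may assume $2j<r$. For $0\le i\le r$ let $S_i$ be the sum of $f(y)^2$ over all walks of length $i$ from $x$, where $y$ is the last vertex of the walk. Write $f^2=\sum_u\alpha_ug(\ip u\cdot)$ on $B$, with $g(s)=(1+s)^{2j}$. Every vertex of such a walk except the last is interior, so Lemma \ref{lem:L}(ii) gives
\[
S_i=\sum_u\alpha_u(\cL^ig)(\ip ux).
\]
The operator $\cL$ acts on the space of polynomials of degree at most $2j$, which has dimension $2j+1$. By the Cayley--Hamilton theorem, the $S_i$ satisfy a monic linear recurrence of order $2j+1$. As $S_0=\cdots=S_{2j}=0$, all $S_i$ vanish. They are sums of squares, and every point of $B$ ends such a walk. So $f$ vanishes on $B$.
\end{proof}

\section{The existence theorem}

Our plan is to recover the missing neighbors of a boundary point from their moments, and so to enlarge a patch by one layer at a time.

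\begin{lemma}\label{lem:key}
Let $B\subset U$ be a patch of radius $r\ge13$, and let $K$ be the space of polynomials in $\Pol_3$ that vanish on $B$. For every $y\in B$ there is a set $N(y)$ of $k$ vectors in $U$ such that
\begin{enumerate}
\item[\rm(i)] each $z\in N(y)$ is a zero of $K$ and satisfies $\ip yz=\ths_1$;
\item[\rm(ii)] every zero of $K$ in $U$ fits $(y,N(y))$.
\end{enumerate}
For interior $y$ we may take the set of neighbors of $y$.
\end{lemma}
\begin{proof}
For interior $y$, the equations (\ref{eq:fit}) are given by elements of $K$. This proves the last statement. Now let $y\in B$ be arbitrary. Define the linear functional $\Lambda(f)=(\tilde Af)(y)$, and put
\[
H=\{f\in\Pol_3:\ \Lambda(fg)=0\mbox{ for all }g\in\Pol_3\}.
\]

\noindent{\it Step 1: transferring identities to $y$.}
Call a polynomial $F(w,z)$ on $U\times U$ a {\it relation} if it has total degree at most three and vanishes whenever $w$ is interior and $z\in N(w)$. We claim that $F(y,\cdot)\in H$ for every relation $F$.

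Write $F(w,z)=\sum_mp_m(w)m(z)$, where $m$ runs over monomials and $\deg p_m\le3-\deg m$. For $g\in\Pol_3$, the polynomial $h=\sum_mp_m\tilde A(mg)$ has degree at most six. At an interior point $w$ its value is $\sum_{z\in N(w)}F(w,z)g(z)=0$. All points within $12$ steps of $x$ are interior, so $h(y)=0$ by Lemma \ref{lem:uc}. Since $h(y)=\Lambda(F(y,\cdot)g)$, the claim follows.

Let $u$ be a zero of $K$. It fits $(w,N(w))$ for every interior $w$, so $P(\ip uz,\ip uw)$ is a relation. So are $\ip wz-\ths_1$ and $f(z)$ for $f\in K$. Hence
\begin{equation}\label{eq:inH}
K\subseteq H,\qquad\ip y\cdot-\ths_1\in H,\qquad P(\ip u\cdot,\ip uy)\in H.
\end{equation}
For $j\le2$ the polynomial $\tilde A(\ip u\cdot^j)-L_j(\ip u\cdot)$ has degree at most two and vanishes at the interior points. By Lemma \ref{lem:uc},
\begin{equation}\label{eq:mom}
\Lambda(\ip u\cdot^j)=L_j(\ip uy)\qquad(j=0,1,2).
\end{equation}

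\noindent{\it Step 2: the space $\cA=\Pol_3/H$ is a quotient algebra of $\Pol$.}
By Lemma \ref{lem:zonal}, each $f\in\Pol_3$ is congruent modulo $K$ to a combination of the $(1+\ip u\cdot)^3$ with $u\in B$. By (\ref{eq:inH}), each of these is congruent modulo $H$ to an element of $\Pol_2$. So $\Pol_3=\Pol_2+H$.

The form $([f],[g])=\Lambda(fg)$ on $\cA$ is nondegenerate. For a linear function $\ell$ and $f\in\Pol_2$, put $\ell\cdot[f]=[\ell f]$. This is well defined. Indeed, if $f\in H\cap\Pol_2$ then $\Lambda(\ell f\cdot g)=\Lambda(f\cdot\ell g)=0$ for all $g\in\Pol_2$, and hence for all $g\in\Pol_2+H$. The operators so defined are self-adjoint. They commute, because for $f,g\in\Pol_2$,
\[
(\ell\cdot(\ell'\cdot[f]),[g])=([\ell'f],[\ell g])=\Lambda(\ell\ell'fg).
\]
Thus $\Pol$ acts on $\cA$, and $f\cdot[1]=[f]$ for $f\in\Pol_3$. Therefore $\cA=\Pol/\mathfrak a$ for an ideal $\mathfrak a$ with $\mathfrak a\cap\Pol_3=H$.

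\medskip\noindent{\it Step 3: the ideal $\mathfrak a$ has only real simple zeros.}
Let $z$ be a complex zero of $\mathfrak a$. For $u\in B$ the number $\ip uz$ is a root of $P(\cdot,\ip uy)$, by (\ref{eq:inH}). It is real by Lemma \ref{lem:nbr}(i) and (\ref{eq:roots}). As $B$ spans $U$, the point $z$ is real.

Suppose the finite-dimensional algebra $\cA$ is not reduced. Then $\mathfrak a$ vanishes at a point $z_0+\varepsilon v$ over $\R[\varepsilon]/(\varepsilon^2)$, with $z_0,v\in U$ and $v\ne0$. Since $\|\cdot\|^2-\ths_0\in K$, we get from (\ref{eq:inH}) that
\[
\|z_0\|^2=\ths_0,\qquad\ip{z_0}v=0,\qquad\ip y{z_0}=\ths_1,\qquad\ip yv=0.
\]
Take a second variable with $\varepsilon'^2=0$ and put $u=z_0+\varepsilon'v$. Then $K$ vanishes at $u$. For interior $w$ and $z\in N(w)$, the polynomial $P(\ip\cdot z,\ip\cdot w)$ lies in $K$, so $P(\ip uz,\ip uw)=0$. In other words, the coefficients of $1$ and $\varepsilon'$ in $P(\ip uz,\ip uw)$ are relations. By Step 1 they vanish at $(w,z)=(y,z_0+\varepsilon v)$. This gives
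\[
0=P(\ths_0+\varepsilon\varepsilon'\|v\|^2,\ \ths_1)=\varepsilon\varepsilon'\|v\|^2(\ths_0-\ths_1)(\ths_0-\ths_2),
\]
a contradiction. So $\cA$ is the algebra of all real functions on a finite set $N(y)\subset U$.

\medskip\noindent{\it Step 4: the weights.}
Statement (i) follows from (\ref{eq:inH}). Since $\Lambda$ vanishes on $H$, there are real weights $w_z$ with $\Lambda(f)=\sum_{z\in N(y)}w_zf(z)$ for $f\in\Pol_3$. Let $u\in N(y)$. Then $u$ is a zero of $K$ with $\ip uy=\ths_1$. By (\ref{eq:inH}), (\ref{eq:mom}) and Lemma \ref{lem:nbr}(ii), we have $w_u=1$. Now (\ref{eq:mom}) with $j=0$ gives $|N(y)|=k$, and (ii) follows from (\ref{eq:inH}) and (\ref{eq:mom}).
\end{proof}

\begin{lemma}\label{lem:grow}
A patch $B$ of radius $r\ge13$ is the set of interior points of a patch of radius $r+1$ with the same center.
\end{lemma}
\begin{proof}
Let $B^+$ be the union of $B$ and the sets $N(y)$, $y\in B$, of Lemma \ref{lem:key}. Every $u\in B^+$ is a zero of $K$. So it has squared norm $\ths_0$ and fits $(y,N(y))$ for all $y\in B$. If $y\in B$ and $\ip uy=\ths_1$, then $u\in N(y)$ by Lemma \ref{lem:nbr}(ii). Hence $N(y)$ is the full set of neighbors of $y$ in $B^+$. In particular the interior points of $B$ gain no neighbors, so the points of $B^+$ within $r$ steps of $x$ are exactly those of $B$.
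\end{proof}

\begin{theorem}\label{thm:exist}
Let $B$ be a $Q$-ball with center $x$, radius $r\ge13$ and valency $k\ge3$. Then there is a finite $Q$-polynomial distance-regular graph $\Gamma$ in which $B$ is the ball $B_r(x)$. Its dual eigenvalues are an affine image of $\ths_0,\ldots,\ths_D$, where $D$ is its diameter.
\end{theorem}
\begin{proof}
View $B$ as a patch in $U$, apply Lemma \ref{lem:grow} repeatedly, and let $X\subset U$ be the union of the resulting patches. Joining neighbors gives a connected $k$-regular graph $\Gamma$ on $X$. In it $B=B_r(x)$ as a set, and every $u\in X$ fits $(y,N(y))$ for every $y\in X$.

\medskip\noindent{\it The graph is distance-regular.}
By Lemma \ref{lem:L}(iii), the multiset $\{\ip uz:z\in N(y)\}$ depends only on $\ip uy$. Suppose $\ip uy=\ip{u'}{y'}$. Given a walk from $y$ to $u$, we can then choose a walk from $y'$ whose inner products with $u'$ form the same sequence. It ends at inner product $\ths_0$, that is, at $u'$. By symmetry $\partial(u,y)=\partial(u',y')$. Thus the inner product determines the distance.

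We show by induction that $\partial(u,y)=i$ implies $\ip uy=\ths_i$. This is clear for $i\le1$. If $z$ is at distance $i+1$ from $u$, then it has a neighbor at distance $i$, so $\ip uz\in\{\ths_{i-1},\ths_i,\ths_{i+1}\}$ by (\ref{eq:roots}). The first two values belong to smaller distances, so $\ip uz=\ths_{i+1}$. Hence distance and inner product determine each other. It follows that $\Gamma$ is distance-regular, and that its intersection numbers satisfy (\ref{eq:L}).

\medskip\noindent{\it The graph is finite.}
Suppose not. Then the $\ths_i$ $(i\ge0)$ are distinct and bounded. They have $\ths_0$ as a limit point, since an infinite subset of a sphere contains arbitrarily close pairs. If $|\beta|\ge2$, a solution of (\ref{eq:rec}) that is bounded for $i\ge0$ either has period at most two or has the form $p+p'q^i$ with $p'\ne0$ and $|q|<1$. Neither is possible here. So $|\beta|<2$, and the points $(\ths_i,\ths_{i+1})$ are distinct points of an ellipse.

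Some triple $(c,a,b)$ equals $(c_i,a_i,b_i)$ for infinitely many $i$. For these $i$, equations (\ref{eq:rec}) and (\ref{eq:L}) with $j=1$ express $(b-c)\ths_{i+1}$ as a fixed affine function of $\ths_i$. A line meets an ellipse in at most two points, so $b=c$. By (\ref{eq:roots}), the quantity $c(\ths_{i-1})^j+a(\ths_i)^j+c(\ths_{i+1})^j$ is a fixed polynomial in $\ths_i$. For $j\le2$ it agrees with $L_j$ at infinitely many points, so it equals $L_j$. Therefore $(c_i,a_i,b_i)=(c,a,c)$ for all $i\ge1$, and so $b_1=c_2=c_1=1$. As $b_1=1$, each neighbor of $x$ is adjacent to all but one of the other neighbors of $x$. Two nonadjacent neighbors of $x$ then have at least $k-1\ge2$ common neighbors. This contradicts $c_2=1$.

\medskip\noindent{\it Conclusion.}
By Lemma \ref{lem:L}(ii), the operator $M$ acts on polynomials in $\ths_i$ as $\cL$ does. So $\Gamma$ is $Q$-polynomial by Lemmas \ref{lem:crit} and \ref{lem:L}(i). Finally, for $y,z\in B$ we have $\ths_{\delta(y,z)}=\ths_{\partial(y,z)}$. Each of the sequences $\ths_0,\ldots,\ths_d$ and $\ths_0,\ldots,\ths_D$ has distinct terms. Looking at the longer one, we get $\delta(y,z)=\partial(y,z)$.
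\end{proof}

\section{The uniqueness theorem}

For uniqueness a smaller radius is enough, and the two graphs need not have the same parameters.

\begin{theorem}\label{thm:extend}
Let $\Gamma,\Gamma'$ be $Q$-polynomial distance-regular graphs with vertex sets $X,X'$ and diameters $D,D'$. Suppose their dual eigenvalues satisfy
\[
\theta'^*_0-\theta'^*_i=a(\ths_0-\ths_i)\qquad(0\le i\le\min\{D,D'\})
\]
for some constant $a$. Let $x'\in X'$. Then every distance-preserving map $\varphi:B_6(x')\to X$ extends uniquely to a distance-preserving map $X'\to X$.
\end{theorem}
\begin{proof}
Embed $X\subset U$ and $X'\subset U'$ as in (\ref{eq:emb}). Both sets are patches, so Lemmas \ref{lem:nbr} and \ref{lem:uc} apply to them. Since $D,D'\ge3$, the two graphs have the same $\beta$, and the displayed equation holds for all terms of the extended sequences. We have $a>0$, and $\varphi$ divides squared Euclidean distances by $a$. So $\varphi$ is the restriction of an affine map $\sigma:U'\to U$ that is a similarity on the affine hull of $B_6(x')$. By Lemma \ref{lem:uc} with $j=1$, this hull contains $X'$.

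Let $f$ be a polynomial of degree at most three that vanishes on $X$. Then $f\circ\sigma$ vanishes on $B_6(x')$, and hence on $X'$ by Lemma \ref{lem:uc}. So every point of $\sigma(X')$ has squared norm $\ths_0$ and fits $(y,N(y))$ for all $y\in X$.

Let $w,z\in X'$ be adjacent, with $\sigma(w)\in X$. Then $\|\sigma(w)-\sigma(z)\|^2=2(\ths_0-\ths_1)$, so $\ip{\sigma(w)}{\sigma(z)}=\ths_1$. By Lemma \ref{lem:nbr}(ii), $\sigma(z)$ is a neighbor of $\sigma(w)$ in $X$. Since $\Gamma'$ is connected, $\sigma(X')\subseteq X$.

For $w,z\in X'$ at distance $i$, we have $\ip{\sigma(w)}{\sigma(z)}=\ths_i$. Each of $\ths_0,\ldots,\ths_D$ and $\ths_0,\ldots,\ths_{D'}$ has distinct terms, so $\partial(\sigma(w),\sigma(z))=i$. Finally, any distance-preserving extension of $\varphi$ is the restriction of an affine map, and so agrees with $\sigma$ on $X'$.
\end{proof}

\noindent
The hypothesis on dual eigenvalues holds, for example, for two graphs that have classical parameters with the same base \cite[Section 8.4]{bcn}.

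\begin{corollary}\label{cor:rigid}
Let $\Gamma,\Gamma'$ be $Q$-polynomial distance-regular graphs with the same intersection numbers. Every isometry $B_6(x')\to B_6(x)$ extends uniquely to an isomorphism $\Gamma'\to\Gamma$. In particular, the intersection numbers and the ball $B_6(x)$ with its center determine the multiplicity of every irreducible $T(x)$-module, and the dimensions in the displacement and split decompositions.
\end{corollary}
\begin{proof}
The two graphs have the same $Q$-polynomial orderings and the same number of vertices. Apply Theorem \ref{thm:extend}.
\end{proof}

\begin{corollary}\label{cor:unique}
The graph $\Gamma$ in Theorem \ref{thm:exist} is unique, up to a unique isomorphism fixing $B$ pointwise.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:extend} in both directions to the identity map of $B_6(x)$. By its uniqueness part, the extensions are mutually inverse. They fix $B$, since $B_6(x)$ spans $U$ and so a vertex is determined by its distances to $B_6(x)$.
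\end{proof}

\begin{remark}\rm
Corollary \ref{cor:rigid} fails for radius $2$. Jungnickel \cite{jungnickel} obtained many nonisomorphic symmetric designs from a projective space by reattaching the hyperplane at infinity. Their incidence graphs are $Q$-polynomial, and the balls of radius $2$ about that hyperplane are isometric.
\end{remark}

\section{The defining equations}

In this section $\Gamma$ is a $Q$-polynomial distance-regular graph, with $X\subset U$ as in (\ref{eq:emb}). Continue its eigenvalue sequence by
\[
\theta_{D+1}=\theta_{D-2}+(\beta+1)(\theta_D-\theta_{D-1}).
\]

\begin{theorem}\label{thm:ideal}
Assume $\theta_{D+1}$ is not an eigenvalue of $\Gamma$. Then the ideal of polynomials vanishing on $X$ is generated by the following polynomials in $u$:
\[
\|u\|^2-\ths_0,\qquad\sum_{z\sim y}\ip uz^2-L_2(\ip uy)\quad(y\in X),\qquad P(\ip uz,\ip uy)\quad(y\sim z).
\]
\end{theorem}
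\begin{proof}
Let $J$ be the ideal they generate; it vanishes on $X$. Let $t_y$ be the class of $\ip\cdot y$ in $\Pol/J$. By (\ref{eq:emb}) we have $\sum_{z\sim y}t_z=\theta_1t_y=L_1(t_y)$. So Lemma \ref{lem:L}(ii) gives $\sum_{z\sim y}g(t_z)=(\cL g)(t_y)$ for every $g$.

On polynomials of degree at most $D$, the operator $\cL$ agrees with $M$. Hence $\lambda_j=\theta_j$ for $j\le D$, and $\lambda_{D+1}=\theta_{D+1}$ by Lemma \ref{lem:L}(i). Take $g(s)=\prod_{i=0}^D(s-\ths_i)$. Evaluating the identity above at the points of $X$ shows that $\cL g$ vanishes at $\ths_0,\ldots,\ths_D$. Therefore $\cL g=\theta_{D+1}g$. The column vector $(g(t_y))_{y\in X}$ is thus annihilated by the invertible real matrix $A-\theta_{D+1}I$. So $g(t_y)=0$ for all $y$.

The $t_y$ generate $\Pol/J$, and $g$ has distinct real roots. Hence $J$ is the ideal of a finite set of real points. Let $u$ be one of them. It fits every $(y,N(y))$, and each $\ip uy$ is one of $\ths_0,\ldots,\ths_D$. If $\ip uy=\ths_i$ with $i>0$, then by Lemma \ref{lem:L}(iii) exactly $c_i>0$ neighbors $z$ of $y$ have $\ip uz=\ths_{i-1}$. Descending, we reach $y$ with $\ip uy=\ths_0$. Then $u=y\in X$.
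\end{proof}

\begin{remark}\rm
Cubics are needed in general. The icosahedron is a spherical $5$-design, so every quadric vanishing on it vanishes on the sphere. The hypothesis cannot be dropped either. For the halved $n$-cube, with $n\in\{2D,2D+1\}$, we have $\theta_{D+1}\in\{\theta_{D-1},\theta_D\}$. Every polynomial of degree less than $D$ that vanishes on $X$ then vanishes on the whole $n$-cube.
\end{remark}

\section{An application to covers}

In this section we describe all graphs that look locally like a $Q$-polynomial distance-regular graph. A {\it covering} is a graph homomorphism that is bijective on each neighborhood. We first strengthen the theorem of Lewis. Step 1 below recovers that theorem.

\begin{theorem}\label{thm:cover}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph with $D\ge5$ and $k\ge3$. Let $\pi:\tilde\Gamma\to\Gamma$ be a covering by a connected graph, such that all lifts of closed walks of length at most six are closed. If $\pi$ is not an isomorphism, then $\tilde\Gamma$ is an antipodal distance-regular graph of diameter $2D$ or $2D+1$, and its antipodal classes are the fibers of $\pi$.
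\end{theorem}
\begin{proof}
Fix a vertex $\tilde x$ of $\tilde\Gamma$ and put $x=\pi(\tilde x)$. The {\it level} of a vertex of $\tilde\Gamma$ is its distance from $\tilde x$. Put $f(z)=\ths_{\partial(x,\pi(z))}$. In this proof $A$ is the adjacency matrix of $\tilde\Gamma$, and $A^*$ is multiplication by $f$. If $y,z$ are at distance at most three in $\tilde\Gamma$, then $\pi$ maps the walks of length at most three from $y$ to $z$ bijectively onto those from $\pi(y)$ to $\pi(z)$. Hence (\ref{eq:td}) holds in $\tilde\Gamma$.

\medskip\noindent{\it Step 1: $f=\ths_i$ on level $i$.}
This is clear for $i\le3$. For $z$ on level $i>3$, take $y$ on level $i-3$ at distance three from $z$. By induction, the $yz$ entry of (\ref{eq:td}) gives $f(z)=\ths_{i-3}+(\beta+1)(\ths_{i-1}-\ths_{i-2})=\ths_i$.

The fiber of $x$ has a second point, and its level must exceed $D$. A vertex on level $D+1$ has a neighbor that projects to distance $D$ from $x$. So $\ths_{D+1}$ equals $\ths_{D-1}$ or $\ths_D$. Put $n=2D$ or $n=2D+1$ accordingly. By (\ref{eq:rec}), $\ths_{n-i}=\ths_i$ for all $i$.

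\medskip\noindent{\it Step 2: $\ths_{n+1}=\ths_{-1}$ is not a value of $f$.}
Suppose $\ths_{-1}=\ths_j$ with $0\le j\le D$. By (\ref{eq:roots}), $\ths_0\in\{\ths_{j-1},\ths_j,\ths_{j+1}\}$, so $j\le1$. The sequence then has a second reflection symmetry, so it is periodic.

Next, $\beta=(\theta_0-\theta_3)/(\theta_1-\theta_2)-1$ is rational. Otherwise Galois conjugation would give a second $Q$-polynomial ordering. By Dickie's theorem \cite{dickie} (see \cite{mk}), a graph with $D\ge5$, $k\ge3$ and two such orderings is a cube, a halved cube, a folded cube or a Hermitian dual polar graph. All of these have integer eigenvalues.

A periodic solution of (\ref{eq:rec}) with rational $\beta$ has period at most six. Being symmetric, it takes at most four values. This contradicts $D\ge5$.

It follows that $\tilde\Gamma$ is finite, that its last level is $n$, and that this level is the fiber of $x$ with $\tilde x$ removed.

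\medskip\noindent{\it Step 3: the partition into levels is equitable.}
Let $e_i$ be the characteristic vector of level $i$. Let $W_j$ be the span of $e_0,Ae_0,\ldots,A^je_0$, with $W_{-1}=0$, and put $W=\bigcup_jW_j$. We claim that
\[
(A^*-\ths_jI)A^je_0\in W_{j-1}.
\]
For $j\le2$ this holds because $Ae_0=e_1$ and $A^2e_0=ke_0+a_1e_1+c_2e_2$. For larger $j$ it follows by induction, on applying (\ref{eq:td}) to $A^{j-3}e_0$. So each $W_j$ is $A^*$-invariant. If $W_{n+1}\ne W_n$, then $\ths_{n+1}$ is an eigenvalue of $A^*$, contrary to Step 2. Hence $\dim W\le n+1$.

The all-ones vector lies in $W$, since $\tilde\Gamma$ is finite, connected and regular. By $A^*$-invariance, so does the characteristic vector of each level set of $f$. These vectors are $e_i+e_{n-i}$ for $i<n/2$, together with $e_{n/2}$ if $n$ is even. For $i+1<n/2$, level $n-i$ has no neighbors on levels $i-1,i,i+1$. Counting neighbors in $\Gamma$ then gives $Ae_i=b_{i-1}e_{i-1}+a_ie_i+c_{i+1}e_{i+1}$. So $e_i\in W$ for $i<n/2$, and hence for all $i\le n$. By dimension, $e_0,\ldots,e_n$ is a basis of the $A$-invariant space $W$.

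\medskip\noindent{\it Step 4: the parameters do not depend on $\tilde x$.}
By Step 3, $(A^{j+1})_{yy}=k(A^j)_{yz}=(A^{j+1})_{zz}$ for adjacent $y,z$. So the numbers of closed walks of each length are the same at all vertices. These numbers determine the diagonal entries of the tridiagonal quotient matrix, and the products of its opposite off-diagonal entries. Its row sums are $k$, so they determine the matrix. Thus $\tilde\Gamma$ is distance-regular, and it is antipodal by Step 2.
\end{proof}

\begin{corollary}\label{cor:ltg}
Fix local data with $k\ge3$. Let $\Delta$ be a connected graph in which every ball of radius $13$ is a $Q$-ball for these data. Then there is a $Q$-polynomial distance-regular graph $\Gamma$ such that $\Delta$ is covered by $\Gamma$ or by an antipodal distance-regular cover of $\Gamma$. In particular $\Delta$ is finite.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:exist}, the ball $B_{13}(y)$ of $\Delta$ is a ball in a graph $\Gamma_y$. For adjacent $y,z$, the graphs $\Gamma_y$ and $\Gamma_z$ share the ball $B_6(z)$, so they are isomorphic by Theorem \ref{thm:extend}. Let $\Gamma$ be one of them, with vertex set $X$. If its diameter is less than $13$, then $\Delta=\Gamma$. Assume otherwise.

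Consider the pairs $(y,\varphi)$ with $\varphi:B_6(y)\to X$ distance-preserving. Each such $\varphi$ extends to an isometry $\bar\varphi$ from $B_{13}(y)$ onto a ball of $\Gamma$. Join $(y,\varphi)$ to $(z,\bar\varphi|_{B_6(z)})$ for each neighbor $z$ of $y$. A vertex of $\Gamma$ is determined by its distances to a ball of radius $6$. So for $w\in B_3(y)$, the extension of $\bar\varphi|_{B_6(w)}$ agrees with $\bar\varphi$ on $B_7(w)$. This shows that adjacency is symmetric, and that $w\mapsto(w,\bar\varphi|_{B_6(w)})$ preserves adjacency on $B_3(y)$.

Let $\tilde\Gamma$ be a component of this graph. The maps $(y,\varphi)\mapsto y$ and $(y,\varphi)\mapsto\varphi(y)$ are coverings of $\Delta$ and $\Gamma$. A closed walk of length at most six at $\varphi(y)$ lies in $\bar\varphi(B_3(y))$, so its lift is closed. Apply Theorem \ref{thm:cover}.
\end{proof}

\section{Directions for further research}

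We close with three questions that our methods leave open.

\begin{problem}\rm
Find the least radii for which Theorem \ref{thm:exist} and Corollary \ref{cor:rigid} hold. Does radius $3$ suffice in the corollary?
\end{problem}

\begin{problem}\rm
For a sufficiently large absolute radius, does condition (iii) of Definition \ref{def:qball} follow from (i) and (ii) after an affine change of the $\ths_i$? If so, Theorem \ref{thm:exist} would have a purely combinatorial hypothesis.
\end{problem}

\begin{problem}\rm
Determine the degrees of the generators of the ideal of $X$ when $\theta_{D+1}$ is an eigenvalue of $\Gamma$.
\end{problem}

\end{document}
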